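# Turnstile heavy hitters with optimal query time or sublogarithmic update time

Claude

*Autonomous unpublished manuscript*

## Abstract

The ExpanderSketch of Larsen, Nelson, Nguyễn and Thorup finds the $\ell_2$ heavy hitters of a turnstile stream with high probability. It uses $O(k\log n)$ words, $O(\log n)$ update time and $k\,\mathrm{polylog}\,n$ query time. We give a linear sketch with the same space, update time and success probability that is decoded in time $O(k\log n)$, linear in its size. From it we derive two data structures with the same space. The first has update time $O(\log n)$ and query time $O(k)$, which is optimal. The second has update time $O(\log^{0.95}n)$ and query time $O(k\log^{1.15}n)$, for every $k$. All update and query bounds are worst case.

## 1. Introduction

A vector $x\in\mathbb Z^n$, initially zero, receives updates $x_i\gets x_i+\Delta$. Both $\Delta$ and $x_i$ may be negative. Let $x_{-k}$ be $x$ with its $k$ entries of largest magnitude set to zero. An index $i$ is **$k$-heavy** if
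$$x_i\ne0\quad\text{and}\quad |x_i|\ge \|x_{-k}\|_2/\sqrt k .$$
A query must return $O(k)$ indices that include all $k$-heavy ones.

**Model.** We use the word RAM with word length $w=\Theta(\log n)$, with arithmetic, shifts and bitwise operations. Entries and increments are bounded by $n^{O(1)}$. The stream does not depend on the algorithm's random bits.

Space includes hash seeds, working memory and fixed tables (primes, graphs, circuits and masks). The tables depend only on $n$ and $k$. They are computed beforehand in expected time $\mathrm{polylog}\,n$, and we do not charge for that computation. We assume that $n$ is large and $w$ is a power of two. Logarithms are base 2.

### Previous results

| Reference | Words | Update | Query |
|---|---|---|---|
| CountSketch [CCF04] | $k\log n$ | $\log n$ | $n\log n$ |
| Dyadic search [CM05, KNPW11] | $k\log^2n$ | $\log^2n$ | $k\log^2n$ |
| ExpanderSketch [LNNT16] | $k\log n$ | $\log n$ | $k\,\mathrm{polylog}\,n$ |
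| **Theorem 1(a)** | $k\log n$ | $\log n$ | $k\log n$ |
| **Theorem 1(b)** | $k\log n$ | $\log n$ | $k$ |
| **Theorem 1(c)** | $k\log n$ | $\log^{0.95}n$ | $k\log^{1.15}n$ |

All rows have failure probability $1/\mathrm{poly}(n)$. The space $O(k\log n)$ is optimal for $k\le n^{1-\Omega(1)}$ [JST11].

To my knowledge, ExpanderSketch has remained the best result in optimal space. Its query exponent is unspecified. Li, Nakos and Woodruff [LNW18] report that it is at least 3, and [LNNT16] suggests that $2+o(1)$ may be attainable.

Faster decoders are known for related problems:

- For $\ell_1$ heavy hitters of a nonnegative vector, without the tail guarantee, [LNNT16] gives worst-case time $O(k\log^{1+\gamma}n)$ for any fixed $\gamma>0$, or expected time $O(k\log n)$.
- For $\ell_2/\ell_2$ recovery with constant accuracy and success probability $9/10$, Nakos and Song [NS19] give $O(k\log^2(n/k))$.
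- Noiseless group testing can be decoded in time $O(k\log n)$ [CN20, PS20].

For updates, Alman and Yu [AY20] maintain CountSketch in time $O(\log^{0.582}n)$ when $k\le\log^{o(1)}n$. In that range their update time is better than ours, but it does not come with a fast way to list the heavy hitters.

### New results

Let $\omega$ be the exponent of matrix multiplication in characteristic zero.

**Theorem 1.** Fix $c>0$. For all $1\le k\le n$ there are data structures that use $O(k\log n)$ words, answer any given query correctly with probability at least $1-n^{-c}$, and have the following worst-case times.

- **(a)** Update $O(\log n)$ and query $O(k\log n)$. This structure is a linear sketch with entries in $\{0,\pm1\}$.
- **(b)** Update $O(\log n)$ and query $O(k)$.
- **(c)** Update $O(\log^{1-(5-2\alpha)\gamma}n)$ and query $O(k\log^{1+(2\alpha-4)\gamma}n)$, for any fixed $\alpha\in(\omega,5/2)$ and rational $\gamma\in(0,1/(2\alpha)]$.

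The query time in (b) is optimal, since the answer may contain $k$ indices. Since $\omega<2.373$ [LG14], we may take $\alpha=19/8$ and $\gamma=1/5$ in (c), which gives the last row of the table. The recently announced bound $\omega\le9/4$ [OAI26] would bring the two exponents arbitrarily close to $8/9$ and $10/9$. We do not rely on it. The hidden constants are very large.

**Other norms.** Theorem 1 also covers $\ell_p$ heavy hitters for $0<p\le2$, with $k=\lceil\varepsilon^{-p}\rceil$, by the reduction of [JST11]. Put $\nu=k^{-1/p}\|x_{-k}\|_p$. Every entry of $x_{-2k}$ has magnitude at most $\nu$, so $\|x_{-2k}\|_2^2\le k\nu^2$. Hence every nonzero $x_i$ with $|x_i|\ge\nu$ is $2k$-heavy.

**Estimates.** Run CountSketch beside (a) and query it on the returned indices. This gives, in time $O(k\log n)$, an $O(k)$-sparse $\hat x$ with $\|\hat x-x\|_\infty\le\|x_{-k}\|_2/\sqrt k$ with high probability.

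### Ideas and credit

As in [GLPS14, LNNT16], we cut an encoded index into pieces and link the pieces along an expander. As in [LNNT16], we hash indices into groups to reduce the sparsity. The main new steps are these.

1. We use a constant number of levels, each with an expander on only $\log^{1/D}n$ vertices, up to constants, for a large constant $D$. A local clustering algorithm then makes the upper levels cheap. It uses the pruning argument of [Upf94] and minimum-cut improvement in the style of [AL08].
2. Once a threshold is known, the decoder needs only one bit from each counter. The lower levels are then small Boolean circuits, and we evaluate many at once. The threshold is found by subsampling, an idea from [NS19].
3. Linear decoding time is fast enough to decode in the background once every $k$ updates. The tail guarantee makes a slightly stale answer sufficient.
4. Each column of the sketch is supported on $O(w/t)$ blocks of $O(t^2)$ rows, for a parameter $t$. We multiply these blocks as dense matrices, which is a gain because $\omega<5/2$. Batching updates through matrix multiplication is due to [AY20]. The block structure makes it work for every $k$.

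## 2. Tools

**Hashing.** A *hash function* $\{0,1\}^u\to\{0,1\}^v$ always has uniform, 4-wise independent values. *Random signs* are the case $v=1$. Such a function can be evaluated with $O(1)$ operations on $O(u+v)$-bit integers [Die96]: take the top $v$ bits of a random cubic polynomial modulo $2^{6u+v}$. Indeed, the Vandermonde determinant of four distinct inputs is nonzero and below $2^{6u}$ in magnitude. So the four values are uniform on a subgroup containing $(2^{6u}\mathbb Z/2^{6u+v}\mathbb Z)^4$.

**Splitters.** For $q\le2^T$, a *$(T,q)$-splitter* maps $i\in\{0,1\}^T$ to $(P(i)\bmod p)\bmod q$. Here $p\in[2^T,2^{T+1}]$ is prime and $P$ is a random polynomial over $\mathbb F_p$ of degree less than $6T$. The values are $6T$-wise independent, and each of the $q$ values has probability in $[1/(2q),2/q]$.

Let $X$ be a sum of $r$-wise independent variables in $[0,1]$, with mean $M$ and even $r\ge4$. By [BR94], $\Pr[|X-M|\ge a]\le8((rM+r^2)/a^2)^{r/2}$. For $r=6T$ this gives
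$$\Pr[|X-M|\ge a]\le8\cdot2^{-3T}\qquad\text{whenever } a^2\ge12TM+72T^2. \tag{1}$$

**Codes** [Spi96]. There is a constant $\delta_0\in(0,1/2]$ with the following property. For every large $m$, one can construct in polynomial time a binary code of length $m$ and dimension at least $\delta_0m$. It has an encoding circuit of size $O(m)$ and a decoding circuit of size $m^{O(1)}$ that corrects $\delta_0m$ errors. Running these circuits bitwise on $u$-bit strings gives a code over $\{0,1\}^u$ with the same parameters and operation counts.

**Expanders** [Alo21]. There is a constant $d$ such that, for every large $m$, one can construct in polynomial time a $d$-regular graph $F_m$ on $[m]$ whose nontrivial eigenvalues are at most $d/100$ in magnitude. By the expander mixing lemma, the number $e(A)$ of edges of $F_m$ inside a set $A$ satisfies
$$2e(A)\le(|A|/m+0.01)\,d|A|. \tag{2}$$

**Cheeger cuts** [AM85, SJ89]. Consider a graph on a vertex set $U$, with $|U|\ge2$ and maximum degree at most $d$. For $\emptyset\ne S\subsetneq U$, let $\partial S$ be the set of edges leaving $S$, and put
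$$h(S)=\frac{|\partial S|}{d\min(|S|,|U\setminus S|)},\qquad h^*=\min_S h(S).$$
A deterministic polynomial-time algorithm finds $S$ with $h(S)\le3\sqrt{h^*}$. The constant 3, in place of 2, allows an approximate eigenvector.

**Bit slicing.** We use the following standard form of word parallelism.

**Lemma 2.** Fix a Boolean circuit with $S$ gates and $I=O(w)$ input and output wires. It can be evaluated on $O(w)$ inputs in $O(S+I\log w)$ time and space. The inputs and outputs may be packed into $O(I)$ words in any fixed arrangement.

*Proof.* A Beneš network performs any fixed permutation of $O(Iw)$ bits in $O(\log w)$ stages. With stored masks, each stage takes $O(I)$ word operations [Knu11, §7.1.3]. Permute the bits so that each word holds one wire of $w$ instances. Evaluate each gate with a bitwise instruction, and then permute the outputs. ∎

## 3. Clipped mass

For $\theta>0$ define
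$$\mu_\theta(x)=\sum_i\min(1,x_i^2/\theta^2).$$
This is continuous and nonincreasing in $\theta$. At most $4\mu_\theta(x)$ entries have magnitude at least $\theta/2$.

Let $\xi_i\in\{0,1\}$ be random with $\mathbb E\xi_i\le p$, and let $\sigma$ be random signs independent of $\xi$. For $0<\epsilon\le1$,
$$\Pr\Big[\Big|\sum_i\xi_i\sigma_ix_i\Big|\ge\epsilon\theta\Big]\le p\,\mu_\theta(x)/\epsilon^2. \tag{3}$$
To see this, use a union bound for the entries of magnitude at least $\theta$, and Chebyshev's inequality for the sum of the others.

The *signed image* of $x$ under a map $\phi$ is the vector $y$ with $y_z=\sum_{\phi(i)=z}\sigma_ix_i$, where $\sigma$ consists of fresh random signs.

**Lemma 3.** Let $\mu_\theta(x)\le\kappa$, with $\kappa\ge1$, and let $0<\epsilon\le1$. Let $\phi$ be random with $\Pr[\phi(i)=\phi(i')]\le\rho$ for all $i\ne i'$. Except with probability $80\kappa^2\epsilon^{-4}\rho^{1/4}$, the signed image $y$ satisfies:

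1. $|\mu_\theta(y)-\mu_\theta(x)|\le1$.
2. For every $z$, $|y_z|$ is within $\epsilon\theta$ of $\max_{\phi(i)=z}|x_i|$, where an empty maximum is zero.

*Proof.* Scale so that $\theta=1$, and put $\delta=\rho^{1/4}$. We may assume $\sqrt\delta\le\epsilon/2$, since otherwise the failure bound exceeds 1.

Let $H=\{i:x_i^2\ge\delta\}$, so $|H|\le\kappa/\delta$. Let $x'$ be $x$ with the entries in $H$ zeroed, and let $y'$ be its image under the same map and signs. Then $\|x'\|_2^2\le\kappa$ and $\|x'\|_4^4\le\delta\kappa$. Four-wise independence of the signs gives
$$\mathbb E\|y'\|_4^4\le\delta\kappa+3\rho\kappa^2\le4\delta\kappa^2,\qquad \mathbb E\big(\|y'\|_2^2-\|x'\|_2^2\big)^2\le2\rho\kappa^2.$$
For $i\in H$ we also have $\mathbb E(y'_{\phi(i)})^2\le\rho\kappa$. Hence $\mathbb E\sum_{i\in H}|y'_{\phi(i)}|\le\delta\kappa^{3/2}$.

Markov's inequality now bounds the failure probability of each of the following events:

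| Event | Failure probability at most |
|---|---|
| $\phi$ is injective on $H$ | $\delta^2\kappa^2$ |
| $\lVert y'\rVert_\infty\le\epsilon/2$ | $64\delta\kappa^2/\epsilon^4$ |
| $\lVert y'\rVert_2^2$ is within $1/2$ of $\lVert x'\rVert_2^2$ | $8\rho\kappa^2$ |
| $\sum_{i\in H}\lvert y'_{\phi(i)}\rvert\le1/6$ | $6\delta\kappa^{3/2}$ |

Their sum is at most the stated bound. Assume all four events hold.

If $z=\phi(i)$ with $i\in H$, the maximum in part 2 is $|x_i|$, and $y_z=\pm x_i+y'_z$. For every other $z$, both quantities in part 2 lie in $[0,\epsilon/2]$. This proves part 2.

The function $\psi(a)=\min(1,a^2)$ is 2-Lipschitz, and
$$\mu_1(y)=\|y'\|_2^2+\sum_{i\in H}\Big(\psi(\sigma_ix_i+y'_{\phi(i)})-(y'_{\phi(i)})^2\Big),\qquad \mu_1(x)=\|x'\|_2^2+\sum_{i\in H}\psi(x_i).$$
These differ by at most $1/2+3\sum_{i\in H}|y'_{\phi(i)}|\le1$. ∎

## 4. Finding a damaged expander locally

Put $\beta=\delta_0/10^5$. A *damaged expander* is obtained from $F_m$ by deleting at most $\beta dm$ edges and then all isolated vertices.

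**Lemma 4.** Let $m$ be large. There is a deterministic algorithm that takes a start vertex in a graph $G$ of maximum degree at most $d$, and outputs a vertex set $U$ in time $m^{O(1)}$. It has the following property.

Every damaged expander that is a subgraph of $G$ contains a set $W$ of at least $(1-\delta_0/2)m$ vertices such that, from any start vertex in $W$,
$$U\supseteq W\quad\text{and}\quad|U\setminus W|\le\delta_0m/2.$$

*Proof.* **The set $W$.** Call the undeleted edges of $F_m$ *live*. Start with $X=\emptyset$. While some vertex of $[m]\setminus X$ has fewer than $0.9d$ live edges to $[m]\setminus X$, add it to $X$.

Each added vertex has more than $0.1d$ edges that are deleted or lead to earlier vertices of $X$. So at all times
$$0.1d|X|\le2\beta dm+e(X).$$
While $|X|\le0.09m$, inequality (2) gives $e(X)\le0.05d|X|$, and therefore $|X|\le40\beta m$. Since $40\beta m+1\le0.09m$, the process ends with $|X|\le40\beta m$.

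Let $W=[m]\setminus X$, viewed inside $G$. It has the required size and three further properties.

- **(P1)** Each vertex of $W$ has at most $0.1d$ edges of $G$ leaving $W$.
- **(P2)** If $A\subseteq W$ and $|A|\le|W|/2$, at least $0.9d|A|-2e(A)\ge0.39d|A|$ edges join $A$ to $W\setminus A$.
- **(P3)** At most $42\beta dm$ edges of $G$ leave $W$. Indeed, live edges inside $W$ use all but at most $d|X|+2\beta dm$ of the $d|W|$ available edge ends.

By (P2), balls in $G[W]$ grow by a factor of at least $1.39$ until they contain more than half of $W$. So $G[W]$ has diameter at most $R=2\lceil\log_{1.39}m\rceil$.

**The algorithm.** Let $U$ be the ball of radius $R$ around the start vertex. It has at most $d^{R+1}=m^{O(1)}$ vertices. While $|U|\ge2$, do the following in $G[U]$.

1. Find a Cheeger cut $S$. If $h(S)\ge0.1$, stop.
2. Find $S'\subseteq U$ minimizing $\mathrm{cost}(S')=|\partial S'|+0.1d\,|S'\triangle S|$.
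3. Replace $U$ by whichever of $S'$ and $U\setminus S'$ contains the start vertex.

Step 2 is a minimum-cut computation: join a source to each vertex of $S$, and a sink to each other vertex, with capacity $0.1d$.

Since $h(S)<0.1$, the set $S$ costs less than both $\emptyset$ and $U$. Thus $S'$ is nontrivial, $U$ shrinks in every round, and the total time is $m^{O(1)}$.

**Correctness.** Let the start vertex lie in $W$. Initially $W\subseteq U$.

Suppose some $S'$ splits $W$, and let $A$ be the smaller part. Move $A$ to the other side of the cut. By (P1) and (P2), the cost changes by at most
$$(-0.39+0.1+0.1)\,d|A|<0.$$
This contradicts minimality. Hence $W\subseteq U$ throughout.

When the algorithm stops, $3\sqrt{h^*}\ge0.1$, so $h^*\ge1/900$. By (P3),
$$\min(|W|,|U\setminus W|)\le900\cdot42\beta m\le\delta_0m/2.$$
Since $|W|>\delta_0m/2$, the minimum is $|U\setminus W|$. ∎

## 5. Finders

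Let $T,\kappa\ge1$ be integers and let $0<\epsilon\le1/2$.

**Definition.** A *$(T,\kappa,\epsilon)$-finder* is a random $\{0,\pm1\}$-matrix $A$ with columns indexed by $\{0,1\}^T$, together with a deterministic decoder. The decoder receives only the seed of $A$ and the *threshold bits*, which say which entries of $Ax$ have magnitude at least $\theta$. It outputs a list $L$ of at most $4\kappa$ indices.

For every fixed $x$ and $\theta$ with $\mu_\theta(x)\le\kappa$, the finder must *succeed* with probability at least $1-2^{-T}$. Success means that $L$ has no repetitions and
$$\{i:|x_i|\ge(1+\epsilon)\theta\}\subseteq L\subseteq\{i:|x_i|\ge(1-\epsilon)\theta\}.$$

A successful list automatically has at most $4\kappa$ entries, so our decoders simply truncate longer lists. Padding indices with zeros turns a finder for $T$ into a finder for any smaller $T$.

**Lemma 5 (base).** There is a $(T,\kappa,\epsilon)$-finder with $O(\kappa T/\epsilon^2)$ rows that evaluates $O(T)$ hash functions per update and decodes in $O(T2^T)$ operations.

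*Proof.* Use CountSketch. Keep $16T$ independent signed images of $x$, each under a hash function with $B$ values, where $B$ is the least power of two that is at least $4\kappa/\epsilon^2$. List $i$ if more than half of its $16T$ threshold bits are 1.

By (3), each counter containing $i$ differs from $\pm x_i$ by less than $\epsilon\theta$ with probability at least $3/4$. By Hoeffding's inequality, $i$ is misclassified with probability at most $e^{-2T}$. Take a union bound over the $2^T$ indices. ∎

**Lemma 6 (splitting).** Let $4\le T\le\kappa\le2^T$. A $(3T,12T,\epsilon)$-finder yields a $(T,\kappa,\epsilon)$-finder made of $q=\lceil\kappa/T\rceil$ copies. All copies share one seed, and each index goes to one copy.

*Proof.* Partition the indices with an independent $(T,q)$-splitter. Apply the given finder to the restriction of $x$ to each part, and concatenate the lists.

Each part has expected clipped mass at most $2T$. By (1) with $a=10T$, its mass exceeds $12T$ with probability at most $8\cdot2^{-3T}$. So all copies succeed except with probability $9q2^{-3T}\le2^{-T}$. In that case each copy lists only indices from its own part, so there are no repetitions. ∎

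**Lemma 7 (amplification).** There are absolute constants $C,C_0$ such that the following holds. Let $\epsilon\le1/4$ and $T\ge C\log(\kappa/\epsilon)$. Let $r\ge1$ be an integer and put $m=C_0r$.

A $(T,\kappa+1,\epsilon)$-finder yields an $(rT,\kappa,2\epsilon)$-finder made of $2m$ independent copies, each applied to a signed image of $x$. Counting operations on $O(rT)$-bit integers:

- the $2m$ keys and signs of an index take $O(m)$ operations to compute;
- the output takes $\kappa\log(2\kappa)\,m^{O(1)}$ operations to compute from the $2m$ lists, with an absolute exponent.

*Proof.* **Construction.** Let $u=\lfloor T/(d+2)\rfloor$. For large $C_0$, Section 2 gives a code
$$\mathrm{enc}:\{0,1\}^{rT}\to(\{0,1\}^u)^m$$
that corrects $\delta_0m$ errors. Choose independent hash functions with $u$-bit values: $f_v$ for each $v\in[2m]$, and $h_e$ for each edge $e$ of $F_m$. Define keys, padded to $T$ bits, by
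$$\phi_v(i)=\begin{cases}\big(f_v(i),\ \mathrm{enc}(i)_v,\ (h_e(i))_{e\ni v}\big)&v\le m,\\ f_v(i)&v>m.\end{cases}$$
Copy $v$ is applied to the signed image of $x$ under $\phi_v$. Let $L_v$ be its list.

**Decoder.** Form a graph $G$ whose vertices in *layer* $v\le m$ are the entries of $L_v$. For each edge $e=vv'$ of $F_m$, join $z\in L_v$ to $z'\in L_{v'}$ if their $h_e$-fields agree and no other entry of either list has that value in this field. The maximum degree is at most $d$.

Run Lemma 4 from every vertex of $G$. From each output $U$, form a word of length $m$. Its $v$-th symbol is the code field of any vertex of $U$ in layer $v$, or zero if there is none. Decode this word to get a *candidate*.

Copy $v>m$ *votes for* $i$ if $\phi_v(i)\in L_v$. Output the distinct candidates with more than $m/2$ votes.

The graph has $O(\kappa m)$ vertices. With sorting and binary search, the stated time bounds follow.

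**Bad events.** Let $X^\pm=\{i:|x_i|\ge(1\pm2\epsilon)\theta\}$, so $|X^-|\le4\kappa$. Call copy $v$ *good* if both conclusions of Lemma 3 hold for its signed image and its finder succeeds. A good copy satisfies
$$\phi_v(X^+)\subseteq L_v\subseteq\phi_v(X^-). \tag{4}$$

Put $p=2^{-u/5}$. For large $C$, each of the following events has probability at most $p$.

- **(E1)** A given $h_e$ is not injective on $X^-$. This has probability at most $16\kappa^22^{-u}$. These events are independent over $e$.
- **(E2)** A given copy $v\le m$ is not good. Condition on all the $h_e$. The field $f_v$ ensures collision probability at most $2^{-u}$, so the probability is at most $80\kappa^2\epsilon^{-4}2^{-u/4}+2^{-T}$. Under this conditioning, the events are independent over $v$.
- **(E3)** For a fixed index $i$, a given copy $v>m$ votes wrongly. This means that it fails to vote for $i\in X^+$, or votes for $i\notin X^-$. By (4), this requires that the copy is not good, or that $i\notin X^-$ collides under $f_v$ with a member of $X^-$. The latter adds at most $4\kappa2^{-u}$ to the bound in (E2). These events are independent over $v$.

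Among $N\ge m$ independent events of probability at most $p$, at least $\beta N/2$ occur with probability at most
$$2^Np^{\beta N/2}\le p^{\beta m/4}\le2^{-2rT-2},$$
provided $C$ and $C_0$ are large. Apply this to the $dm/2$ events (E1), to the $m$ events (E2), and to the $m$ events (E3) for each of the $2^{rT}$ indices. With probability at least $1-2^{-rT}$, less than a $\beta/2$ fraction of the events occur in every one of these families. Assume this.

**Correctness.** The vote accepts every candidate in $X^+$ and rejects every candidate outside $X^-$. It remains to show that each $i\in X^+$ is a candidate.

Delete from $F_m$ each edge for which (E1) occurs, and each edge with an endpoint that is not good. At most $\beta dm$ edges are deleted.

Let $e=vv'$ be a remaining edge. By (4) and injectivity of $h_e$ on $X^-$, the entries of $L_v$ have distinct $h_e$-fields. The same holds for $L_{v'}$. Hence $\phi_v(i)$ and $\phi_{v'}(i)$ are adjacent in $G$. So the keys of $i$ form a damaged expander in $G$.

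Let $W$ be its set from Lemma 4, and let $U$ be the output from a start vertex in $W$. The word formed from $U$ can differ from $\mathrm{enc}(i)$ only in layers that miss $W$ or meet $U\setminus W$. There are at most $\delta_0m$ such layers, so the word decodes to $i$. ∎

## 6. Linear-time decoding: proof of Theorem 1(a)

### 6.1 The hierarchy

Let $D$ be a large integer constant, fixed in Section 6.2. From now on, hidden constant factors may depend on $D$ and $c$. Put
$$b=\big\lceil((c+3)\log n)^{1/D}\big\rceil,\qquad\epsilon_j=2^{j-D-1},\qquad T_0=\lceil C\log(12b/\epsilon_0)\rceil,$$
and let $T_j=b^j$ for $1\le j\le D$. Then $T_D=\Theta(w)$ and $2^{T_D}\ge n^{c+3}$. Define capacities from the top down by
$$\kappa_D=10^5k,\qquad\lambda_j=\min(\kappa_j,12T_j),\qquad\kappa_{j-1}=\lambda_j+1.$$
All these capacities are $O(k)$.

We build a $(T_j,\kappa_j,\epsilon_j)$-finder $\mathcal F_j$ for each $j$. Take $\mathcal F_0$ from Lemma 5. For $j\ge1$:

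1. Apply Lemma 7 to $\mathcal F_{j-1}$ with $r=\lceil3T_j/T_{j-1}\rceil$. This gives a $(3T_j,\lambda_j,\epsilon_j)$-finder $\mathcal G_j$.
2. If $\kappa_j\le12T_j$, let $\mathcal F_j=\mathcal G_j$. Otherwise obtain $\mathcal F_j$ from $\mathcal G_j$ by Lemma 6.

Lemma 7 needs $T_{j-1}\ge C\log(\lambda_j/\epsilon_{j-1})$. For $j=1$ this holds by the choice of $T_0$. For $j\ge2$, the left side is at least $b$ and the right side is $O(\log b)$. Lemma 6 needs $\kappa_j\le2^{T_j}$. This holds because $\kappa_D\le10^5n$, and $\kappa_j\le12b^{j+1}+1$ for $j<D$.

Call a copy of $\mathcal G_j$ inside $\mathcal F_D$ a *level-$j$ node*. Let $N_j$ be the number of these nodes, and let $R_j$ be the number reached by one update. Then
$$N_j\lambda_jT_j=O(kw),\qquad R_jT_j=O(w). \tag{5}$$
Indeed, splitting replaces capacity $\kappa_j$ by total capacity $q\lambda_j\le24\kappa_j$, and sends an update to one copy. Amplification creates $O(T_j/T_{j-1})$ copies, each of capacity at most $2\lambda_j$. So each of the $D$ levels loses only a constant factor.

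The same count at the leaves shows that $\mathcal F_D$ has $O(kw)$ rows.

By induction on $j$, we also have the following.

> **(S)** The seed of $\mathcal F_j$ or $\mathcal G_j$ consists of $O(T_j)$ integers of $O(T_j)$ bits. From the seed and an index, a straight-line program with $O(T_j)$ operations on such integers computes the positions and signs of all nonzero entries in that index's column.

Here a splitter is evaluated by Horner's rule. No branching is needed, because the copies in a split share their seed. In particular, an update to $\mathcal F_D$ takes $O(w)$ time.

### 6.2 Decoding for a given threshold

Given $\theta$, compute all threshold bits in $O(kw)$ time.

At every node, $m=O(b)$ and $\log(2\lambda_j)=O(\log b)$. So there is an absolute integer $a\ge1$ such that a level-$j$ node combines its children's lists in time $O(\lambda_jb^a)$. By (5), all levels $j>a$ together take time
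$$\sum_{j>a}O(N_j\lambda_jb^a)=O(kw).$$
Concatenating lists at the splits takes no more than this.

Now consider the entire decoder of a level-$a$ node, including everything below it. Its input consists of $O(b^{2a})$ seed bits and threshold bits. Since $2^{T_0}=O(b^C)$, it runs in time polynomial in $b$, with an absolute exponent. It is deterministic, so it has a Boolean circuit with $O(b^{a'})$ gates and wires, for an absolute constant $a'$. All level-$a$ nodes have the same parameters and use the same circuit.

Neither $a$ nor $a'$ depends on $D$. Fix any $D>\max(a,2a')$. Then the circuit has size $O(\sqrt w)$.

By Lemma 2, we can decode $w$ level-$a$ nodes in time $O(\sqrt w\log w)$. All of them therefore take time $O(N_a+w)$. Packing inputs and unpacking outputs, one item at a time, costs $O(\lambda_aT_a)$ per node. By (5), the whole decoder uses $O(kw)$ time and space, for every input and every seed.

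### 6.3 Finding the threshold

Write $T=T_D$. Let $t=T_{j^*}$ for any level $j^*\ge1$. The choice of $j^*$ matters only in Section 8.

**Lemma 8.** There is a $\{0,\pm1\}$ linear sketch with $O(w)$ space, update time and decoding time that outputs $\hat\theta\ge0$ with the following property. For each fixed $x$ and $\theta>0$, except with probability $2^{1-T}$:

- if $\mu_\theta(x)\le5k$, then $\hat\theta<\theta$;
- if $\mu_\theta(x)=10^5k$, then $\hat\theta\ge\theta$.

*Proof.* Call these the *low* and *high* cases. Put $q=\lceil k/T\rceil$ and $k'=k/q\in[1,T]$. Let $x'$ be the restriction of $x$ to one part of a $(T,q)$-splitter. If $q=1$, simply take $x'=x$.

Except with probability $8\cdot2^{-3T}$,
$$\mu_\theta(x')\le38k'\ \text{ (low case)},\qquad 25000k'\le\mu_\theta(x')\le300000k'\ \text{ (high case)}. \tag{6}$$
This is immediate for $q=1$. For $q>1$ we have $k'>T/2$, and we use (1). In the low case, the mean is at most $10k'$, and we take deviation $14T\le28k'$. In the high case, the mean lies in $[50000k',200000k']$, and we take the deviation to be half the mean. Fix an $x'$ satisfying (6).

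Let $Q$ be a power of two in $[1248k',2496k']$. A *gauge* takes the signed image $y$ of $x'$ under a hash function with $t$-bit values. It keeps $R=\Theta(t)$ independent counters of the form
$$Z=\sum_z\xi_z\sigma_zy_z.$$
Here $\xi_z$ indicates that a hash of $z$ to $\log Q$ bits is zero. The gauge reports the $\lceil R/16\rceil$-th largest value of $|Z|$.

By Lemma 3 and (6), except with probability $O(w^22^{-t/4})$, we have $\mu_\theta(y)\le Q/32$ in the low case and $\mu_\theta(y)\ge8Q$ in the high case. Fix such a $y$.

In the low case, (3) gives $\Pr[|Z|\ge\theta]\le1/32$.

In the high case, $Y=\sum_z\xi_z\min(1,y_z^2/\theta^2)$ has mean at least 8 and variance at most its mean. So $Y\ge4$ with probability at least $1/2$. Given such a $\xi$, we have $V=\mathbb E_\sigma Z^2\ge4\theta^2$ and $\mathbb E_\sigma Z^4\le3V^2$. The Paley–Zygmund inequality gives $Z^2\ge V/4$ with probability at least $3/16$. Thus $\Pr[|Z|\ge\theta]\ge3/32$.

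Take $R/t$ to be a large constant. By Hoeffding's inequality, a gauge reports a value on the wrong side of $\theta$ with total probability at most $2^{-t/5}$.

Let $\hat\theta$ be the median of $J=20T/t+1$ independent gauges. It is on the wrong side with probability at most $2^J2^{-tJ/10}\le2^{-T}$. There are $O(w)$ counters, and linear-time selection computes $\hat\theta$ in time $O(w)$. ∎

### 6.4 The query

Maintain $\mathcal F_D$ and the sketch of Lemma 8 with independent seeds. To answer a query, decode $\mathcal F_D$ with $\theta=\max(\hat\theta,1/2)$.

Let $\nu=\max(1,\|x_{-k}\|_2/\sqrt k)$. Then $\mu_{\nu/2}(x)\le k+4k$. So $\theta\le\nu/2$, except with probability $2^{1-T}$. Since $x$ is integral, every $k$-heavy $i$ then satisfies $|x_i|\ge\nu\ge2\theta$.

We also need $\mu_\theta(x)\le\kappa_D$. This is automatic if $\mu_{1/2}(x)\le\kappa_D$. Otherwise, by continuity, some fixed $\theta^*$ has $\mu_{\theta^*}(x)=\kappa_D$. Except with probability $2^{1-T}$ we have $\hat\theta\ge\theta^*$, and monotonicity gives the claim.

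Finally, $\theta$ is independent of the seed of $\mathcal F_D$. So the output has at most $4\kappa_D=O(k)$ entries and contains every $k$-heavy index, except with probability $5\cdot2^{-T}\le n^{-c}$. This proves Theorem 1(a). ∎

## 7. Optimal query time: proof of Theorem 1(b)

**Lemma 9.** Suppose $x$ and $x'$ agree outside a set $S$ with $|S|\le2k$. Then every $k$-heavy index of $x$ lies in $S$ or is $3k$-heavy in $x'$.

*Proof.* In $x'$, zero out $S$ and the positions of the $k$ largest entries of $x$. What remains is a restriction of $x_{-k}$. Hence $\|x'_{-3k}\|_2\le\|x_{-k}\|_2$. If $i\notin S$ is $k$-heavy in $x$, then $x'_i=x_i\ne0$ and $|x'_i|\ge\|x'_{-3k}\|_2/\sqrt{3k}$. ∎

Use the sketch of part (a) with parameter $3k$. Divide the stream into epochs of $k$ updates, and buffer the updates as they arrive.

During epoch $e+1$, do the following in the background:

1. Apply the buffered updates of epoch $e$ to the sketch.
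2. Decode the sketch.
3. Insert the resulting indices into a balanced search tree $\mathcal T_e$.

This is $O(k\log n)$ work in the worst case, so we can perform $O(\log n)$ of it with each update. In addition, insert into $\mathcal T_e$, on arrival, every index updated in epoch $e+1$ or $e+2$. Tree insertions take $O(\log n)$ time and are never interrupted.

A query in epoch $e+2$ outputs the contents of $\mathcal T_e$, in time $O(k)$. Since the end of epoch $e$, at most $2k$ coordinates have changed, and all of them are in $\mathcal T_e$. By Lemma 9, the answer is correct whenever that one decoding was correct. For queries in the first two epochs, the earlier vector is zero and its list is empty.

Only two trees and two buffers are needed at any time, so the space is $O(k\log n)$. ∎

## 8. Sublogarithmic updates: proof of Theorem 1(c)

We maintain the same linear sketch as in part (a), but apply updates in batches. Choose $D$ so that $j^*=\gamma D$ is an integer. Then
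$$t=T_{j^*}=\Theta(w^\gamma),\qquad t^{2\alpha}=O(w),\qquad\gamma<1/4.$$

A *cell* is a level-$j^*$ node or a gauge. Every counter belongs to exactly one cell. Let $s=\Theta(\lambda_{j^*}t)$ be a power of two that bounds the number of counters in a cell. By (5) and the construction in Lemma 8:

- $s=O(t^2)$, so $s^\alpha=O(w)$;
- there are $O(kw/s)$ cells;
- each update reaches $O(w/t)$ cells.

**Lemma 10.** Any batch of at most $kt$ updates can be applied in time $O(kw\,t^{2\alpha-4})$ and space $O(kw)$.

*Proof.* **Step 1: route the updates to the cells.** Pass the batch down the hierarchy, level by level, until each cell has a list of pairs (key, signed increment). By (5), each level $j\ge j^*$ receives $O(ktR_j)=O(kw)$ pairs in total. Amplification costs $O(1)$ per pair produced, and so does hashing into the gauges.

For splitters we use multipoint evaluation, as in [KNPW11]. A polynomial of degree less than $N$ can be evaluated at $N$ points with $O(N\log^3N)$ ring operations [GG13, Chapters 8 and 10]. At level $j$, evaluate each splitter in blocks of $6T_j$ points, and distribute the pairs by counting sort.

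Each split has at most one incomplete block. Padding these blocks adds $O(N_jT_j)=O(kw)$ points. The splitter of Lemma 8 is handled in the same way. Step 1 therefore takes time $O(kw\log^3w)$.

A splitter is present only when $T_j=O(k)$. So one block needs only $O(k\log^3w)=O(kw)$ space.

Pad each cell's list with zero increments to a multiple of $s$, and cut it into *packets* of $s$ pairs. There are $O(kw/s)$ packets.

**Step 2: write down the columns.** For each pair, we compute the corresponding column of the cell's matrix as a packed string of $O(s)$ bits.

By (S), the nonzero entries are computed by a straight-line program with $O(t)$ operations on $O(t)$-bit integers. The same is true for a gauge. Schoolbook arithmetic turns this program into a circuit with $O(t^3)$ gates. Expanding the result into a dense column takes $O(ts\log s)$ more gates.

So each of the two kinds of cell has a column circuit with $O(t^3\log t)=O(w)$ gates and $O(t^2)$ input and output wires. We store each cell's $O(t^2)$-bit seed in packed form, so preparing one input takes constant time. By Lemma 2, any $w$ columns take time $O(w)$. All columns take time and space $O(kw)$.

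**Step 3: multiply.** For each packet we now have a matrix $M\in\{0,\pm1\}^{s\times s}$ and a vector $\Delta$ of $s$ increments. We must add $M\Delta$ to the cell's counters. By treating positive and negative entries separately, assume that $M$ is a 0/1 matrix. It fits in one word and is assembled from its columns in time $O(s)$.

Work modulo $2^\ell$, where $\ell=\Theta(w)$ is a power of two large enough that residues determine the counters. Write
$$\Delta=\sum_{g=0}^{\ell/s-1}2^{gs}\Delta^{(g)},\qquad\Delta^{(g)}\in\{0,\dots,2^s-1\}^s.$$

The map $(M,\Delta^{(g)})\mapsto M\Delta^{(g)}$ has a Boolean circuit with $O(s^\alpha)$ gates and $O(s^2)$ input and output wires. To build it, view $\Delta^{(g)}$ as an $s\times s$ matrix of bits. Multiply it by $M$ over the integers, recursively using a fixed rational bilinear algorithm of exponent less than $\alpha$ [BCS97, Chapter 15]. After clearing denominators, all intermediate integers have $O(\log s)$ bits, so the product takes $O(s^\alpha)$ gates. Then combine the entries in each row with weights $1,2,\dots,2^{s-1}$. For one row this is a sum of $O(\log s)$ integers of $O(s)$ bits, so all rows take $O(s^2\log s)$ gates. Each result is less than $s2^s$ and fits in $2s$ bits.

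Process $s$ packets per round, padding the last round. A round has $s\cdot\ell/s=O(w)$ instances of this circuit. Each $M$ is needed $\ell/s$ times. These copies fill $O(s)$ words and are made by repeated doubling in time $O(s+\log w)$. By Lemma 2, a round takes time and space
$$O(s^\alpha+s^2\log w)=O(s^\alpha),$$
and this is $O(w)$.

In Lemma 2, choose the following output arrangement. For each packet and each row, concatenate the $2s$-bit results for even $g$ into one integer $E_0$, and those for odd $g$ into one integer $E_1$. That row of $M\Delta$ equals $E_0+2^sE_1$. So the $s^2$ counter additions in a round take constant time each.

Since $s^2=O(w)$, there are $O(kw/s^2)$ rounds. Step 3 takes time
$$O(kw\,s^{\alpha-2})=O(kw\,t^{2\alpha-4}).$$
As $t^{2\alpha-4}$ is a positive power of $w$, this bound also covers Steps 1 and 2. ∎

To obtain worst-case bounds, use two buffers of $kt$ updates, as in [AY20]. While one buffer fills, run Lemma 10 on the other, spreading the work evenly. Each update takes time
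$$O(w\,t^{2\alpha-5})=O\big(w^{1-(5-2\alpha)\gamma}\big).$$

A query finishes the batch in progress, applies the other buffer, and runs the decoder of part (a). This takes time
$$O(kw\,t^{2\alpha-4})=O\big(kw^{1+(2\alpha-4)\gamma}\big).$$
The decoder sees exactly the counters of part (a), so its failure probability is unchanged. This completes the proof of Theorem 1. ∎
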